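# Patterns That Self-Assemble Only in Undirected Tile Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the abstract Tile Assembly Model (aTAM), a system weakly self-assembles, or *paints*, a set $X$ if the black tiles of every terminal assembly occupy exactly $X$. White tiles may go anywhere else. A system is *directed* if it has one terminal assembly, and *strict* if all its terminal assemblies occupy the same cells. Bryans, Chiniforooshan, Doty, Kari and Seki (SODA 2011) found a shape that self-assembles in no directed system, although it does in an undirected one, and asked whether this can also happen for patterns. We show that it can. In fact, directed, strict and arbitrary systems paint three different classes of patterns. The same authors asked how many tile types nondeterminism can save on a finite shape, and obtained a factor of about $3/2$. We show that the saving has busy beaver growth, and that it is at least as large for finite patterns. The proofs build on a thin-passage argument of Hader and Patitz, together with a diagonalization that forces a system to keep chosen cells free of white tiles.

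## 1 Introduction

In algorithmic self-assembly, simple components are designed so that their uncoordinated binding carries out a computation and builds a structure. The standard model is Winfree's abstract Tile Assembly Model [12], in which square tiles attach one at a time to a growing seed. The designer controls the tile types but not the order of attachment. Most constructions are therefore *directed*: every order leads to the same final assembly. It is natural to ask whether anything is lost by this restriction when the object to be built is itself unique.

For shapes, Bryans, Chiniforooshan, Doty, Kari and Seki [1] showed that something is lost. They gave an infinite shape that self-assembles only in undirected systems, and finite shapes for which directed systems need about $3/2$ times as many tile types. They left the following questions open [1, Section 5].

1. Is there an infinite pattern that some system paints but no directed system paints? Is there a finite pattern for which directed systems need extra tile types?
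2. How fast can the directed tile complexity of a finite shape grow as a function of its tile complexity?

In their study of temperature 1, Doty, Patitz and Summers [5] had remarked that every undirected pattern-painting system they knew could be replaced by a directed one. Later separations involving directedness concern intrinsic simulation [7, 8]. They do not answer the first question, because a system that paints a pattern need not imitate any dynamics.

Our starting point is an argument that Hader and Patitz [7] used to separate models with and without diffusion restrictions. Tiles are never removed, so a thin passage can be used only a few times. While no tile is placed in it, the growth on its two sides is independent. One side can then be continued until it does something that the other should have prevented. In [7], passages stay thin because a simulator must keep its tiles close to the simulated assembly. A system painting a pattern has no such obligation, and may surround any passage with white tiles. This is the main difficulty we have to overcome.

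### 1.1 Our results

We answer both questions, as summarized in Table 1. Here $\mathrm{BB}$ is the busy beaver function, which eventually exceeds every computable function.

| Target | Previously known | This paper |
|---|---|---|
| infinite pattern, 2D | open | directed $\subsetneq$ strict $\subsetneq$ all (Thms. 1, 2) |
| infinite pattern, 3D | open | strict $\subsetneq$ all (Thm. 3) |
| finite pattern | open | $O(n)$ versus more than $\mathrm{BB}(n)$ tile types (Thm. 4) |
| finite shape | $n$ versus about $3n/2$ tile types [1] | $n$ versus $\mathrm{BB}(\Theta(n))$, which is optimal (Thm. 5) |

*Table 1. What is lost by requiring a system to be directed or strict.*

The impossibility results for infinite patterns allow any tile set, temperature and finite seed. They concern the pattern itself, without rescaling. The patterns are computably enumerable, and we do not know whether decidable examples exist. Our constructions use temperature 2, so they do not settle the temperature-1 case considered in [5].

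Several ingredients besides the argument of [7] come from earlier work. A race between a periodic path and a one-tile notch appears in [1]. Splicing and pumping of assembly sequences were systematized by the Window Movie Lemma [10]. Our arrangement of infinitely many computations on a planter, each sending signals back along its side, follows Lathrop, Lutz, Patitz and Summers [9]. Drake, Patitz, Summers and Tracy [6] diagonalized against tile systems by simulating them, in order to separate one layer from two. Busy beavers were used for tile complexity in [11] and [2]. The new ingredient is a wait-and-see strategy, in the style of computability theory, that forces an arbitrary system to grow through passages one cell wide.

Section 2 gives definitions. Section 3 states the theorems and explains the ideas. Section 4 contains the proofs.

## 2 Preliminary definitions

### 2.1 The abstract Tile Assembly Model

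We work in $\mathbb Z^2$ unless $\mathbb Z^3$ is specified, and call lattice points *cells*. A *tile type* has a *glue* on each side, consisting of a label and a non-negative integer strength. Adjacent tiles whose facing glues are equal are bound with that strength. An *assembly* is a partial map from cells to tile types with a connected, non-empty domain.

A *system* $\mathcal T=(T,\sigma,\tau)$ consists of a finite set $T$ of tile types, a *temperature* $\tau\ge1$, and a finite *seed* assembly $\sigma$, every cut of which has strength at least $\tau$. A tile can *attach* at an empty cell if its bonds there have total strength at least $\tau$. The cells where some tile can attach form the *frontier*. An *assembly sequence* starts from $\sigma$ and makes one attachment at a time. Its result, or its limit if it is infinite, is *producible*. A *terminal* assembly is a producible assembly with empty frontier.

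A frontier cell stays in the frontier until it is filled. So, by always filling a cell that has waited longest, any finite producible assembly can be extended to a terminal one. Doing this from the seed, with a fixed rule for ties, gives a computable *canonical sequence* $\alpha_0,\alpha_1,\dots$ whose limit $\alpha$ is terminal. If the sequence is finite, we repeat its last term forever.

### 2.2 Shapes, patterns and classes of systems

A system is *directed* if it has one terminal assembly. It is *strict* [1] if all its terminal assemblies have the same domain $S$, and then it *assembles the shape* $S$. Directed systems are strict. If $\beta$ is finite and producible, then $\operatorname{dom}\beta\subseteq\operatorname{dom}\alpha$ in a strict system, and $\beta$ is a restriction of $\alpha$ in a directed one.

Each tile type is colored black or white. A system *paints* (weakly self-assembles) $X$ if the set of black cells of every terminal assembly is $X$.

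A system is *standard* if $\tau=2$ and its seed is one tile, at any location. As in [1], $C(S)$ is the least number of tile types in a standard system that assembles $S$, and $C^{\rm dir}(S)$ is the same minimum over directed standard systems.

### 2.3 Quiet regions and dead ends

Whether a tile can attach at a cell depends only on the neighbors of that cell. This gives the two forms of independence that we use.

**Observation 1.** Suppose that at some time the cells of a set $E$ are empty and none is in the frontier. Then $E$ remains empty until after a new tile is placed at a neighbor of $E$ outside $E$.

**Observation 2.** Let $D$ be a set of cells disjoint from the seed. Suppose that in a finite assembly sequence no tile outside $D$ is placed next to a tile already present in $D$. Then omitting the attachments in $D$ leaves an assembly sequence.

### 2.4 Standard constructions

In the systems we build, each non-seed tile type has *input* sides of total strength exactly 2. Its other sides are null or are *outputs*, and outputs match only inputs. By induction, inputs are never exposed, and every tile attaches using exactly its inputs. Different components use different glues unless stated otherwise. To *hard-code* a finite rooted tree of cells, we give each cell its own tile type and each edge its own strength-2 glue.

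A *zig-zag* grows rows in alternating directions. Each tile reads a symbol from the previous row and a state from the preceding tile, so each row applies a finite-state transducer to the previous one. Strength-2 glues start a new row or extend a row by one cell. A *round* is a pair of rows, out and back. A Turing machine with $s$ states and a fixed alphabet is simulated, one step per round, by a zig-zag with $O(s)$ tile types (see [11, 4]).

Let $\mathrm{BB}(n)$ be the longest running time of a halting $n$-state, three-symbol machine started on a blank one-way infinite tape. Such a machine has a description of $O(n\log n)$ bits. Conversely, Chaitin [3] showed that every binary string of length $\ell\geq2$ is printed by such a machine with $O(\ell/\log\ell)$ states.

## 3 Results

This section states the theorems and sketches the arguments. Complete proofs are in Section 4.

### 3.1 Strict systems cannot paint every paintable pattern

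**Theorem 1.** *There is a set $X\subseteq\mathbb Z\times\{0,\dots,5\}$ that is painted by a standard system but by no strict system. In particular, no directed system paints $X$.*

The pattern devotes one finite gadget to each system $\mathcal T$. An algorithm, the *referee*, watches the canonical sequence of $\mathcal T$ and gradually adds cells of the gadget to $X$. If the referee still has the option of adding a cell, then $\mathcal T$ must leave that cell empty. Should $\mathcal T$ put a black tile there, the referee never adds the cell. Should it put a white tile there, the referee adds it. This replaces the restriction that simulation imposes in [7].

```
y=5    . . . .   . . . .   . . . .
y=4    . g . .   . g . .   . g p .
y=3    . q r .   . q r .   . q r W
y=2    . . b .   . . b .   . . b W
y=1    e L L L   L L L L   L L L W
y=0    F F F F   F F F F   F F F F
       block 0   block 1   block i
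```

*Figure 1. The first blocks of a gadget, with $i=2$. The referee forces the dotted cells to stay empty. The spaces between blocks are not cells.*

The referee first waits for the floor $F$ in Figure 1. Only then does it choose a block $i$ and ask for the wall $W$ and the cells $r,g$ of that block, while keeping $q$ empty. Next it asks for a comb. The comb enters at $e$, runs along the lane $L$, and grows a hook $b,r,q,g$ in each block. The hook in block $i$ is stopped by the tile already at $r$, so that block's $q$ is never filled.

The floor was built before $i$ was chosen, so the comb can learn about $i$ only through the single tile at $e$. By counting, the referee can choose $i$ so that any entrance tile able to build the first $i$ hooks can also build the next one. Moreover, $r,p,g$ form a dead end, which cannot report that it has been filled. We may therefore postpone those tiles and let the hook arrive first. This fills $q$, so $\mathcal T$ is not strict.

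A system that tolerates this race can paint all the gadgets. Whichever side wins, $r$ and $g$ are black, and they are joined by a white tile at $p$ or at $q$.

### 3.2 Directed systems cannot paint everything strict systems can

**Theorem 2.** *There is a set $X'\subseteq\mathbb Z\times\{0,\dots,5\}$ that is painted by a strict standard system but by no directed system.*

Here the hooks end at $r$. The race no longer affects which cells are filled, but we show that it must affect the tile type at $r$.

### 3.3 The separation persists in three dimensions

**Theorem 3.** *There is a subset of $\mathbb Z^3$ that is painted by a standard 3D system but by no strict 3D system.*

We place the gadgets between two black planes, which the referees treat as part of the floor.

### 3.4 The gaps for finite patterns have no computable bound

**Theorem 4.** *For all large $n$ there are finite sets $X_n,X_n'\subseteq\mathbb Z^2$ with the following properties.*

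1. *A standard system with $O(n)$ tile types paints $X_n$. Every strict standard system painting it has more than $\mathrm{BB}(n)$ tile types.*
2. *A strict standard system with $O(n)$ tile types paints $X'_n$. Every directed standard system painting it has more than $\mathrm{BB}(n)$ tile types.*

We keep only the gadgets for systems with at most $\mathrm{BB}(n)$ tile types. The patterns are finite, although the small systems that paint them place infinitely many white tiles.

### 3.5 The gap for finite shapes has busy beaver growth

Let $G(n)=\max\{C^{\rm dir}(S): S\text{ is finite and }C(S)\le n\}$.

**Theorem 5.** *There is an integer $c$ such that $\mathrm{BB}(\lfloor n/c\rfloor)\le G(n)\le \mathrm{BB}(cn)$ for all large $n$.*

No referee is needed here, since a shape can prescribe thin passages. Our shape has a long thin rail with a notch on every second cell, and long thin lines that land on two of the notches. A small directed system must build the rail periodically, so it cannot treat those notches differently from the others. It then cannot avoid a race between a notch and a line.

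## 4 Technical Appendix: Details and Proofs

### 4.1 The gadget and its referee

Fix a system $\mathcal T=(T,\sigma,\tau)$, with canonical sequence $(\alpha_t)$ and limit $\alpha$. Let $m=|T|+2$. We use coordinates relative to the gadget, whose position is fixed in Section 4.3.

**Cells.** Write $(x,y)_j=(4j+x,y)$. *Block* $j$ is
$$B_j=\{(x,y)_j:0\le x\le3,\ 1\le y\le5\},$$
and $Z_i=B_0\cup\dots\cup B_i$. The *floor* is $F=\{0,\dots,4m+3\}\times\{0\}$, and the gadget occupies $A=F\cup Z_m$. Put
$$b_j=(2,2)_j,\quad r_j=(2,3)_j,\quad q_j=(1,3)_j,\quad p_j=(2,4)_j,\quad g_j=(1,4)_j,\quad w_j=(3,3)_j.$$
Let $L_j$ be row 1 of $B_j$, and let
$$W_j=\{(3,1)_j,(3,2)_j,w_j\},\qquad C_j=L_j\cup\{b_j,r_j,g_j\},\qquad K_j=C_j\cup\{q_j\}.$$
The grid graph on $K_0\cup\dots\cup K_m$ is a tree, the *comb*. We root it at the *entrance* $e=(0,1)_0$.

**States.** Each state $s$ of the gadget has a pattern $Y(s)\subseteq A$. In the table, $0\le i\le m$.

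| State $s$ | Parent | $Y(s)$ |
|---|---|---|
| start | none | $F$ |
| wall$(i)$ | start | $F\cup W_i\cup\{r_i,g_i\}\cup C_{i+1}\cup\dots\cup C_m$ |
| plug$(i)$ | wall$(i)$ | $Y(\mathrm{wall}(i))\cup\{q_i\}$ |
| comb$(i)$ | wall$(i)$ | $Y(\mathrm{wall}(i))\cup C_0\cup\dots\cup C_i$ |
| flood$(i)$ | comb$(i)$ | $Y(\mathrm{comb}(i))\cup(Z_i\setminus\{p_i,q_0,\dots,q_i\})$ |

A cell is *reserved* in state $s$ if it lies outside $Y(s)$ but in $Y(s')$ for some descendant $s'$ of $s$. With $D_i=\{r_i,p_i,g_i\}$, the table gives the following.

- In start, every cell of $Z_{m-1}$ is reserved.
- In wall$(i)$, the reserved set is $Z_i\setminus(W_i\cup D_i\cup\{q_0,\dots,q_{i-1}\})$.
- In comb$(i)$, the reserved set is $V_i=Z_i\setminus(K_0\cup\dots\cup K_i\cup W_i\cup\{p_i\})$.

This is the *full* gadget. The *short* gadget is obtained by dropping the plug states and deleting the names $p_j,q_j,g_j$ from every formula above, so that those cells become ordinary cells of $B_j$. The three statements remain true with the same deletions.

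**Runs.** Suppose the floor has been tiled. For $u\in T$ and $1\le j\le m+1$, a *run of length $j$ from $u$* is an assignment of tile types to $K_0\cup\dots\cup K_{j-1}$ such that:

- the entrance receives $u$; and
- every other tile is bound to its parent and to the floor with total strength at least $\tau$.

Let $\operatorname{reach}(u)$ be the greatest length of a run from $u$, or 0 if there is none. It is computable from the floor tiles and takes at most $|T|$ values. The *critical index* is the least $i\in\{1,\dots,|T|+1\}$ that is not one of these values. Thus $1\le i\le m-1$, and

$$\text{if there is a run of length } i \text{ from } u, \text{ then there is a run of length } i+1 \text{ from } u. \tag{1}$$

**The referee.** The referee begins in start. Call a state $s$ *settled* at time $t$ if $Y(s)\subseteq\operatorname{dom}\alpha_t$ and no cell of $A$ is in the frontier of $\alpha_t$. For $t=0,1,\dots$, the referee applies the first of these rules that fits its current state $s$, if any does.

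1. If $\alpha_t$ has a black tile in $A\setminus Y(s)$, stop.
2. If $\alpha_t$ has a white tile on a reserved cell, descend to a state whose pattern contains that cell, passing through any intermediate states, and stop.
3. If $s$ is start and is settled, move to wall$(i)$, where $i$ is the critical index.
4. If $s$ is wall$(i)$ and is settled, move to comb$(i)$.

The state changes at most three times, so there is a *final state* $s^*$, whether or not the referee stops.

### 4.2 The referee forces a race

**Lemma 6.** *Suppose $\mathcal T$ paints a set $X$ with $X\cap A=Y(s^*)$. Then there are an index $i$, a time $t_1$ and a finite producible assembly $\beta$ such that:*

- *(a) in $\alpha_{t_1}$, the cell $r_i$ is tiled, while $b_i$ is empty and not in the frontier;*
- *(b) in $\beta$, the cells $b_i$ and $r_i$ hold tiles bound to each other with strength at least $\tau$;*
- *(c) for the full gadget, $q_i$ is tiled in $\beta$ but not in $\alpha$.*

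*Proof.* For the short gadget, ignore all mentions of $p_j,q_j,g_j$.

Rule 1 never applies, since it would leave a black tile of $\alpha$ outside $X$. Rule 2 never applies, since it would leave a white tile of $\alpha$ in $X$. Hence, whenever the referee inspects $\alpha_t$, the cells reserved in its current state are empty.

The final state is eventually settled. Indeed, $Y(s^*)\subseteq\operatorname{dom}\alpha$, the assembly $\alpha$ is terminal, and $\alpha_t$ eventually agrees with $\alpha$ on the finite set consisting of $A$ and its neighbors. So the final state is neither start nor a wall state. The referee therefore applies Rule 3 at some time $t_0$ and Rule 4 at some time $t_1>t_0$, and $s^*=\mathrm{comb}(i)$ for the critical index $i$. We record four facts:

- At time $t_0$, the floor is tiled and $Z_i$ is empty.
- At time $t_1$, the cells of $W_i\cup\{r_i,g_i\}$ are tiled and the cells reserved in wall$(i)$ are empty.
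- At both times, no cell of $A$ is in the frontier.
- The set $V_i$ is always empty.

Since $b_i$ is reserved in wall$(i)$, this proves (a).

*Step 1: growth up to time $t_1$.* For $j<i$, all four neighbors of $q_j$ are reserved in wall$(i)$. By Observation 1, applied from time $t_0$, the cell $q_j$ is empty at time $t_1$. So the tiles of $\alpha_{t_1}$ in $Z_i$ all lie in $W_i\cup D_i$.

The neighbors of $D_i$ outside $D_i$ are $w_i$, $b_i$, $q_i$ and cells of $V_i$. All but $w_i$ are empty at time $t_1$, when $r_i$ is already tiled. By Observation 1 again, $w_i$ is tiled before every cell of $D_i$.

*Step 2: $q_i$ is never tiled.* At time $t_1$, the cell $q_i$ is empty and not in the frontier. Its neighbors $r_i$ and $g_i$ are already tiled, and its other two neighbors lie in $V_i$. By Observation 1, $q_i\notin\operatorname{dom}\alpha$.

*Step 3: the comb grows from its root.* Let
$$U=K_0\cup\dots\cup K_{i-1}\cup\{(0,1)_i,(1,1)_i,(2,1)_i,b_i\}.$$
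This is a subtree of the comb containing $e$, and it is empty at time $t_1$. Every neighbor of $U\setminus\{e\}$ outside $U$ lies in $F\cup W_i\cup\{r_i\}$ or in $V_i$. None of these cells changes after time $t_1$.

Suppose some $z\in U\setminus\{e\}$ is tiled while its parent is empty, and take the first such attachment. No child of $z$ in $U$ has been tiled, since that would have been an earlier such attachment. So the neighbors of $z$ are exactly as they were at time $t_1$, when no tile could attach at $z$. This is a contradiction. Thus the cells of $U\setminus\{e\}$ are tiled only after their parents.

Every cell of $K_0\cup\dots\cup K_{i-1}$ lies in $X$ or is the parent of a cell $g_j\in X$ with $j<i$. So all these cells are tiled in $\alpha$. When one of them other than $e$ is tiled, its only tiled neighbors are its parent and any adjacent floor cell. Hence their tiles form a run of length $i$ from $u=\alpha(e)$. By (1), there is a run $\pi$ of length $i+1$ from $u$.

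*Step 4: reversing the race.* Stop the canonical sequence just after $e$ is tiled. By Step 3, the rest of $U$, including $b_i$, is empty. By Steps 1 and 2, the only tiled neighbor of $D_i$ outside $D_i$ is $w_i$, which was tiled before all of $D_i$. The seed does not meet $D_i$, since $Z_i$ was empty at time $t_0$. So Observation 2 lets us omit the attachments in $D_i$.

The resulting producible assembly contains the same floor and has $u$ at $e$. Its only other tile in $K_0\cup\dots\cup K_i$ is at $(3,1)_i$, which is a leaf of that tree. Attach the tiles of $\pi$ at all the remaining cells of the tree, parents first. Each attachment is legal by the definition of a run. Call the result $\beta$.

The cell $r_i$ has parent $b_i$ and does not touch the floor, which gives (b). Since $q_i\in K_i$, Step 2 gives (c). ∎

### 4.3 One system paints all the gadgets

Let $m_0,m_1,\dots$ be a computable sequence of positive integers. Divide the non-negative $x$-axis, from west to east, into base 0, channel 0, base 1, channel 1, and so on. Base $k$ has width $4(k+2)$. Channel $k$ has width $4(m_k+3)$ and is divided into blocks $-1,0,\dots,m_k+1$. Gadget $k$, with parameter $m_k$, occupies blocks $0,\dots,m_k$ of that channel and the floor beneath them. These positions depend only on $(m_k)$.

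**Lemma 7.** *Suppose that an algorithm, given $k$, lists a descending path of states of gadget $k$, beginning at start and ending at $s_k$. The algorithm need not halt. Then a standard system paints the union of the patterns $Y(s_k)$, each in its position. If the gadgets are short, this system is strict.*

*Proof.* A planter lays out row 0. From each base grows a strip that runs the algorithm and sends messages down the two adjacent channels. Tiles are white unless stated otherwise.

**Layers.** We first show how a zig-zag growing north can deliver a sequence of symbols, from a finite alphabet, to a fixed row $y_0$. Suppose its west end in row $y$ is $\ell(y)$, with $\ell(y+1)-\ell(y)\in\{0,1\}$. It emits its $n$th symbol $s$ by exposing a strength-2 glue $\mathsf{emit}_s$ on the west of row $y_n$, where $y_n\ge y_{n-1}+2$. The other rows above $y_0$ expose a strength-1 glue $\mathsf{side}$ there, and row $y_0$ exposes a strength-1 glue $\mathsf{end}$.

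For each symbol $s$ we hard-code three rows, each growing from east to west.

- A *cap* has two tiles and attaches to $\mathsf{emit}_s$.
- A *body row* has four tiles. Its first tile has strength-1 inputs $s$ on the north and $\mathsf{side}$ on the east.
- A *foot* has four tiles and attaches like a body row, with $\mathsf{end}$ in place of $\mathsf{side}$.

Every tile of a cap or body row outputs $s$ to the south, and its last tile outputs $\mathsf{side}$ to the west. The last tile of a foot outputs $\mathsf{end}$ to the west. The colors and south glues of a foot may depend on $s$ in any way.

The $n$th symbol produces a *layer* that descends along the zig-zag and the earlier layers. To verify this, let $d_n(y)$ be 4 for $y_0\le y<y_n$, 2 for $y=y_n$, and 0 for $y>y_n$. Layer $n$ is meant to occupy the $d_n(y)$ consecutive cells of row $y$ whose east end is
$$x_n(y)=\ell(y)-1-\sum_{n'<n}d_{n'}(y).$$
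The difference $d_{n'}(y)-d_{n'}(y+1)$ is 2 for $y\in\{y_{n'}-1,y_{n'}\}$ and is 0 otherwise. These pairs of rows are disjoint for different $n'$. Hence
$$0\le x_n(y+1)-x_n(y)\le3,$$
and the difference is at most 1 when $y+1=y_n$.

So for $y_0\le y<y_n$, the cell north of $(x_n(y),y)$ belongs to layer $n$, and the cell east of it exposes $\mathsf{side}$ or $\mathsf{end}$. Once both are tiled, the intended row, and no other, grows there. No row can start west of the last layer, if there is a last one, because the same monotonicity shows that its north input would be missing. Thus, in every order of attachment, the feet spell the emitted symbols from east to west, four cells per symbol.

**The planter.** Rotate this construction by $180^\circ$, with $y_0=0$. The zig-zag starts from a hard-coded row grown from a single seed. It is straight on the side carrying the layers, and it widens by one cell per round on the other side. It can run any Turing machine, and together with its layers it stays in the half-plane $y\le0$. It can therefore write any computable sequence of colors and north glues, from a finite set, eastward along row 0.

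On each floor it writes black tiles with a strength-1 north glue $f$. On base $k$ it writes the initial contents of strip $k$, with a strength-2 glue at the west end to start that strip. All other north glues in row 0 are null.

**The strips.** Strip $k$ is a zig-zag growing north from base $k$. Its rows hold two marked margin cells at each end, a $(k+1)$-bit counter, and a work tape that initially contains $k$ in unary. Rows 1 to 6 copy the base. For $t\ge1$, round $t$ consists of an eastward row $5+2t$ and a westward row $6+2t$. At the start of round $t$:

- the west end moves one cell east unless $2^k$ divides $t$;
- the east end moves one cell east unless $2^{k+1}$ divides $t$.

One finite tile set does this for all $k$. The counter is incremented in each round. Each westward row reads from it which ends move next, and starts the next round from its last or second-to-last tile accordingly. If both ends move, the eastward row shifts the contents by carrying one symbol in its state. If only the east end moves, it shifts only the east margin and inserts a blank. The west end never moves alone.

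The east end of strip $k$ and the west end of strip $k+1$ move together, so channel $k$ has the same width in every row. Strip $k$ widens once every $2^{k+1}$ rounds. It simulates a machine on its work tape, pausing whenever space runs out, and so eventually performs every step. This machine runs the given algorithm on input $k$ and, if $k\geq1$, on input $k-1$ in parallel.

**Messages from the west.** When gadget $k$ enters a comb state, strip $k$ starts a wire from its east side with a strength-2 glue. The wire descends as follows. The east tile of each row $y\ge2$ of the strip shows whether that row extends one cell farther east than row $y-1$.

- If it does not, the next wire tile attaches directly below the current one, by cooperating with the strip.
- If it does, a corner tile attaches below with strength 2, and the next wire tile attaches west of the corner, by cooperating with the strip.

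Row 1 of the strip shows an end marker. There the wire turns east, and three hard-coded tiles take it to $(3,1)_{-1}$, where it outputs a strength-1 glue $\lambda_0$ to the east.

There are four black *lane* types, numbered $x=0,\dots,3$. Type $x$ has strength-1 inputs $\lambda_x$ on the west and $f$ on the south, and it outputs $\lambda_{(x+1)\bmod4}$ to the east. Type 2 also starts the hard-coded hook $b,r,q,g$, in which $q$ is white and the rest are black. For short gadgets the hook is just $b,r$. The lane stops where the floor ends.

**Messages from the east.** Strip $k+1$ sends layers down channel $k$ with $y_0=6$, so successive feet lie above blocks $m_k+1,m_k,\dots$. It emits:

- on entering wall$(i)$, $m_k-i$ copies of $\mathsf{blank}$ and then $\mathsf{wall}$;
- on entering plug$(i)$, the symbol $\mathsf{plug}$;
- on entering flood$(i)$, the symbol $\mathsf{edge}$ and then $i$ copies of $\mathsf{fill}$.

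There are at most $m_k+2$ layers. They leave the four westernmost cells of each channel row free, and the descending wire uses at most two of these.

A non-blank foot above block $j$ starts a hard-coded tree rooted at $(0,5)_j$, as follows.

| Symbol | Block | Tree |
|---|---|---|
| $\mathsf{wall}$ | $i+1$ | White $(0,5)_{i+1},(0,4)_{i+1},(0,3)_{i+1}$, then black $w_i$. From $w_i$ grow two branches, $(3,2)_i,(3,1)_i$ and $r_i,p_i,g_i$, which are black except for $p_i$. The tile at $(3,1)_i$ outputs $\lambda_0$ to the east. |
| $\mathsf{plug}$ | $i$ | White $(0,5)_i,(0,4)_i,(0,3)_i$, then black $q_i$. |
| $\mathsf{edge}$ | $i$ | A black spanning tree of $B_i\setminus(K_i\cup W_i\cup\{p_i\})$. |
| $\mathsf{fill}$ | $j<i$ | A black spanning tree of $B_j\setminus K_j$. |

For short gadgets, delete $p_i$ and $g_i$ as before. In both versions the sets in the last two lines are connected. Up to translation, none of the trees depends on $i$, $j$ or $k$, so the tile set is finite.

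**Correctness.** By the input-output convention, only the attachments described above occur. The components occupy disjoint cells, except where the wall tree meets the comb in block $i$. Everything else is therefore completed in every terminal assembly.

If $s_k$ is start, only the floor is black. If $s_k$ is wall$(i)$ or plug$(i)$, no wire is sent. The wall tree then grows in full and starts the lane in block $i+1$, when $i<m_k$. Together with the plug tree, if it is sent, this gives $Y(s_k)$.

If $s_k$ is comb$(i)$ or flood$(i)$, the wire also starts the lane at $e$, and there are two races.

- The cell $(3,1)_i$ receives a lane tile or a wall tile. Both are black and output $\lambda_0$ to the east, so later growth is the same.
- The cell $r_i$ receives a hook tile or a wall tile, and both are black. In the full gadget, the hook tile is followed by white $q_i$ and black $g_i$, and the wall tile by white $p_i$ and black $g_i$. In the short gadget, nothing follows either tile.

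In all cases the black cells of the gadget are exactly $Y(s_k)$, and there are no black tiles outside the gadgets. For short gadgets neither race affects the set of occupied cells, so the system is strict. ∎

### 4.4 The separations for patterns

*Proof of Theorem 1.* Let $\mathcal T_0,\mathcal T_1,\dots$ be a computable list of all colored systems, with all temperatures and all finite seeds in all positions. Let $m_k=|T_k|+2$, and place full gadgets as in Section 4.3. Let $s_k$ be the final state of the referee for $\mathcal T_k$ on gadget $k$, and let $X$ be the union of the patterns $Y(s_k)$.

The referees form a single algorithm with input $k$, so by Lemma 7 a standard system paints $X$. If $\mathcal T_k$ paints $X$, then Lemma 6(c), applied to gadget $k$, gives a cell that is tiled in a finite producible assembly and empty in a terminal one. So $\mathcal T_k$ is not strict. ∎

*Proof of Theorem 2.* Define $X'$ in the same way with short gadgets. By Lemma 7, a strict standard system paints $X'$.

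Suppose a directed $\mathcal T_k$ paints $X'$, and apply Lemma 6. Directedness gives $\alpha_{t_1}(r_i)=\beta(r_i)$. By (b), the type $\beta(b_i)$ binds to the south side of this tile with strength at least $\tau$. So $b_i$ is in the frontier of $\alpha_{t_1}$, contradicting (a). ∎

*Proof of Theorem 3.* List all 3D systems and place full gadgets in the plane $z=0$. Enlarge each floor $F$, and with it $A$ and each $Y(s)$, by the cells directly above and below $Z_m$. Define runs and referees as before, using the enlarged floor.

Each cell of $Z_m$ now has two more neighbors. Both are floor cells, tiled by time $t_0$, and runs take their glues into account. So Steps 1 to 4 of Lemma 6 still apply and give conclusion (c). Only conclusion (b) used the fact that $r_i$ does not touch the floor.

Run the system of Lemma 7 in the plane $z=0$ with these referees. Let its seed also start black tiles that fill the planes $z=\pm1$, using strength-2 glues of their own. The painted set meets each enlarged gadget in exactly $Y(s_k)$. By (c), no strict system paints it. ∎

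*Proof of Theorem 4.* After renaming glues and capping their strengths at 2, there are finitely many standard systems with a given number of tile types and with the seed at the origin. List them in order of size. Let $\kappa$ be the number with at most $\mathrm{BB}(n)$ tile types.

Use the construction of Lemma 7, but let the planter stop writing after base $\kappa$. Any wire from strip $\kappa$ finds no floor and so produces no black tiles. West of base 0, let the planter write one extra symbol that starts a hard-coded vertical column of seven black tiles, the *anchor*. Strip 0 sends no layers, so nothing else enters that space. All other black tiles lie in rows 0 to 5, so the anchor is the only vertical segment of seven black cells.

We modify the referees to account for the location of the seed. Referee $k$ stays in start until the canonical sequence of $\mathcal T_k$ shows seven vertically consecutive black tiles. It translates the whole sequence so that they lie on the anchor, and then applies its rules to the translated sequence from time 0. Let $X_n$ and $X_n'$ be the resulting finite patterns, for full and short gadgets respectively.

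If some translate of $\mathcal T_k$, with $k<\kappa$, paints the pattern, then the referee finds exactly that translate, and Lemma 6 applies to it. As in the proofs of Theorems 1 and 2, the system is not strict in the case of $X_n$, and not directed in the case of $X_n'$.

Only the planter's machine depends on $n$. By Section 2.4, $O(n)$ states suffice to print the description of an $n$-state machine that runs for $\mathrm{BB}(n)$ steps. A fixed routine then computes $\mathrm{BB}(n)$ and $\kappa$ and writes row 0. So the system has $O(n)$ tile types. ∎

### 4.5 The gap for finite shapes has busy beaver growth

*Proof of Theorem 5.* For the upper bound, let $S$ be finite with $C(S)\le n$. Up to translation, a system assembling $S$ has a description of $O(n\log n)$ bits. A machine with $O(n)$ states can print this description and simulate the system until it is terminal, which takes at least $|S|$ steps. Hard-coding a spanning tree of $S$ gives $C^{\rm dir}(S)\le|S|\le\mathrm{BB}(cn)$.

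For the lower bound, it suffices to construct a finite shape $S$ with $C(S)=O(n)$ and $C^{\rm dir}(S)>\mathrm{BB}(n)$.

**The shape.** Let $N=2\,\mathrm{BB}(n)+20$. A *ruler* is a zig-zag that simulates a longest-running halting $n$-state machine, adding one tape cell per round, and then idles for ten rounds. It has $O(n)$ tile types. Its straight side, the *spine*, has $N$ cells and contains its first and last tiles. The whole ruler lies in an $N\times N$ square on a chosen side of the spine.

The following parts grow in order. Each ruler has its own glues.

1. From a seed at $(4N+1,1)$, a hard-coded column descends to $(4N+1,-2)$.
2. Four rulers run west along row $-2$, from $x=4N$ to $x=1$, with their squares to the south. Hard-coded tiles follow at $(0,-2),(0,-1),(0,0)$.
3. A *rail* of two alternating tile types grows east along row 0 by strength-2 glues. It starts at $x=1$ and is stopped at $x=4N$ by the column of part 1. Each rail tile with odd $x$ offers a strength-2 north glue to a one-tile *notch*. Each with even $x$ offers a strength-1 north glue.
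4. A tile attaches at $(4N,1)$ by cooperation between the rail and the seed. It starts a ruler with spine $\{4N\}\times\{2,\dots,N+1\}$ and with its square to the east.
5. Three rulers run west along row $N+2$, from $x=4N$ to $x=N+1$, with their squares to the north.
6. The first and third of these end at $x=3N+1$ and $x=N+1$. From each of these two ends a *line* descends, made of one tile type with equal strength-2 north and south glues.

The rail is complete before either line begins, so each line is stopped by a notch or by the rail. The only races are for the cells $(a,1)$ with $a\in\{N+1,3N+1\}$. Each is filled by a notch or by a line tile, with no further effect. So the system assembles a finite shape $S$, and $C(S)=O(n)$.

**Directed systems need many tile types.** Suppose a directed standard system with $|T|\le\mathrm{BB}(n)$ assembles $S$. Fix an assembly sequence leading to its terminal assembly $\alpha$.

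For $a\in\{N+1,3N+1\}$, three straight *arms* leave $J=(a,0)$: west, east and north. Write the cells of an arm as $z_0=J,z_1,\dots,z_{N-4}$. The arms and attached notches for the two values of $a$ are disjoint. Choose $a$ so that they do not contain the seed, and put $J'=(a,1)$.

*Claim.* Suppose that on some arm $z_{h+1}$ is tiled before $z_h$, where $h\in\{0,2\}$. Then there are $s\ge4$ and an even $d>0$, with $s+d\le 2|T|+4$, such that:

- $z_{s-1},\dots,z_h$ are empty when $z_s$ is tiled;
- $\alpha(z_s)=\alpha(z_{s+d})$; and
- all bonds along the arm between $z_{s+d}$ and $z_s$ have strength at least 2.

To see this, suppose that $h<j\le N-5$ and that $z_j$ is tiled before $z_{j-1}$. Apart from $z_{j-1}$ and $z_{j+1}$, the only possible neighbor of $z_j$ in $S$ is a notch. That notch has no other neighbor in $S$, so it is still empty. Hence $z_j$ attaches to $z_{j+1}$ alone, and $z_{j+1}$ is tiled before $z_j$. By induction this holds for all such $j$. Two of the $|T|+1$ cells $z_4,z_6,\dots,z_{2|T|+4}$ have the same type, which proves the claim.

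In this situation we can stop the sequence when $z_s$ is tiled and *pump*. That is, we continue in the same direction, giving each cell the type of the cell $d$ steps behind it, for as long as the cells are empty. Each new tile binds to its predecessor with strength at least 2.

If $J'$ is tiled before $J$, the claim applies to the north arm with $h=0$. Pumping places a tile at $(a,-1)\notin S$, which is impossible.

So $J$ is tiled before $J'$, and it attaches to a neighbor on the rail. The claim then applies to a horizontal arm with $h=0$. Pump as far as $J$. The cell $J'$ is still empty, and directedness gives $\alpha(J)=\alpha(z_d)$. Since $a$ is odd and $d$ is even, $z_d$ carries a notch, of some type $v$, bound to it with strength at least 2. So $v$ can attach at $J'$ in the pumped assembly, and directedness gives $\alpha(J')=v$.

The cell above the notch of $z_d$ is not in $S$. Hence no tile type binds to the north side of $v$ with strength at least 2. The tile at $(a,2)$ therefore cannot attach to $J'$ alone, so $(a,3)$ is tiled before $(a,2)$.

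Now apply the claim to the north arm of the original sequence with $h=2$, and stop when its cell $z_s$ is tiled. If $J'$ has been tiled, omit that attachment. Observation 2 permits this, because $J$ was tiled earlier and $(a,2)$ is empty. Pump down to $J'$. The tile placed there is bound on its north side with strength at least 2, so its type is not $v$. This contradicts directedness, and so $C^{\rm dir}(S)>\mathrm{BB}(n)$. ∎
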